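\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathsf D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{On products of three atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Krull monoid $H$ whose class group $G$ is finite and nontrivial and has a prime divisor in each class. The largest number $\rho_3(H)$ of atoms into which a product of three atoms can be factored is at most $\lfloor 3\D(G)/2\rfloor$, where $\D(G)$ is the Davenport constant. Geroldinger, Grynkiewicz, and Yuan determined the groups of rank two attaining this bound, by a long case analysis built on the classification of minimal zero-sum sequences of maximal length. We give a short proof which does not use that classification and relies only on classical zero-sum theorems. We also shorten the proof of their lower bound for groups in which every invariant factor occurs at least twice.
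\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $H$ be a commutative cancellative monoid and $k\in\N$. A product of $k$ atoms of $H$ may have factorizations with a different number of atoms. The numbers arising in this way form a set $\mathcal U_k(H)$, first considered by Chapman and Smith \cite{CS}, whose supremum is denoted by $\rho_k(H)$. Suppose that $H$ is a Krull monoid with finite class group $G$, $|G|\ge3$, having a prime divisor in each class. Then $\mathcal U_k(H)$ is an interval \cite{FG}, $\rho_{2k}(H)=k\D(G)$, and $\rho_{2k+1}(H)$ lies between $k\D(G)+1$ and $k\D(G)+\lfloor\D(G)/2\rfloor$. Cyclic groups attain the lower value \cite{GG}. Noncyclic groups with $\D(G)=\D^*(G)$ attain the upper value for all large $k$ \cite{FZ}, and the hypothesis on $\D(G)$ cannot be dropped \cite{GR}. See \cite{Sc15} for a survey.

This paper concerns the two main theorems of Geroldinger, Grynkiewicz, and Yuan \cite{GGY}, which appear below as Theorems \ref{4.1} and \ref{5.1}. The first is a lower bound obtained by construction. The second, which is much harder, says that $\rho_3$ takes the upper value for $G=C_m\oplus C_{mn}$ exactly when $n=1$ or $m=n=2$. Its proof in \cite{GGY} starts from the classification of all minimal zero-sum sequences of length $\D(G)$, the outcome of a series of works including \cite{GGG,Re,Sc10}. It then examines the six possible pairs of types, with numerous subcases. For $m=2$, Geroldinger and Ribas recently found a shorter argument using character sums \cite[Proposition 6.1]{GR}.

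Our proof covers all $m$ and $n$ and does without the classification. The zero-sum results it needs are collected in Proposition \ref{2.2}. In Section \ref{3} we describe long factorizations by three sequences whose subsums avoid each other, and in Section \ref{4} we use this language to prove Theorem \ref{4.1}. The reduction and the gluing step in these two sections are streamlined forms of arguments from \cite{GGY}, and we prove them in full. The new argument is in Section \ref{5}, where we show that a suitable subgroup or coset is too small to hold the subsums of all three sequences. For $n=2$ the key is Lemma \ref{5.4}: Olson's theorem for $C_q^4$ provides three subsums in one coset of a subgroup of order two, and two of them must coincide.

\section{Krull monoids and zero-sum sequences: Background}\label{2}

Our notation follows \cite{GHK}. For integers $a,b$, we write $[a,b]$ for the set of integers $x$ with $a\le x\le b$, and $C_n$ is a cyclic group of order $n$. Throughout, $G$ is an additive finite abelian group with $|G|\ge3$.

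\medskip
\noindent{\bf Sequences.}
A \emph{sequence} $S=g_1\cdot\ldots\cdot g_\ell$ over $G$ is an element of the free abelian monoid with basis $G$, and its divisors are its \emph{subsequences}. It has length $|S|=\ell$ and sum $\sigma(S)=g_1+\ldots+g_\ell$, and it is \emph{trivial} if $\ell=0$. We obtain $-S$ by negating each term. Subsequences $T_1,\ldots,T_j$ of $S$ are \emph{disjoint} if their product divides $S$. We write $\Sigma(S)$ for the set of \emph{subsums} of $S$, that is, sums of nontrivial subsequences, and put $\Sigma_0(S)=\Sigma(S)\cup\{0\}$. If $0\notin\Sigma(S)$, then $S$ is \emph{zero-sum free}.

The sequences with sum zero form a monoid $\mathcal B(G)$. Its atoms are the minimal zero-sum sequences, which we call \emph{atoms over $G$}. A zero-sum sequence which becomes zero-sum free after deleting one term is an atom. The \emph{Davenport constant} $\D(G)$ is the greatest length of an atom, so that $\D(G)-1$ is the greatest length of a zero-sum free sequence. If $G\cong C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$, we put $\D^*(G)=1+\sum_{i=1}^r(n_i-1)$.

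\medskip
\noindent{\bf Transfer.}
We abbreviate $\rho_k(\mathcal B(G))$ to $\rho_k(G)$. Krull monoids enter only through the first statement below.

\begin{proposition}\label{2.1}
Let $k\in\N$.
\begin{enumerate}
\item If $H$ is a Krull monoid with class group $G$ and each class contains a prime divisor, then $\rho_k(H)=\rho_k(G)$.
\item $\rho_k(G)\le k\D(G)/2$ and $\rho_{k+2}(G)\ge\rho_k(G)+\D(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For 1., see \cite[Theorem 3.4.10]{GHK}. For the first inequality in 2., cancel all copies of the atom $0$ from two factorizations and note that the remaining atoms have lengths in $[2,\D(G)]$. For the second, multiply by $U(-U)$, where $U$ is an atom of length $\D(G)$.
\end{proof}

\begin{proposition}\label{2.2}
Let $m,n,r\in\N$ and let $q$ be a prime power.
\begin{enumerate}
\item $\D(C_q^r)=r(q-1)+1$ and $\D(C_m\oplus C_{mn})=m(n+1)-1$.
\item Each sequence over $C_m^2$ of length at least $3m-2$ has a nontrivial zero-sum subsequence of length at most $m$.
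\item Each atom of length $n$ over $C_n$ equals $g^n$ for a generator $g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statements 1. and 2. go back to Olson \cite{Ol}; see \cite[Theorems 5.5.9 and 5.8.3]{GHK}. In 3., the $n$ partial sums of any ordering of the atom exhaust $C_n$. Interchanging the first two terms affects only the first partial sum, so any two terms are equal.
\end{proof}

\section{Triples and the upper bound for $\rho_3$}\label{3}

A \emph{triple} $(X,Y,Z)$ over $G$ consists of three sequences, its \emph{members}. Its \emph{length} is $|XYZ|$ and its \emph{sides} are the sequences
\[
X(-Y),\qquad Y(-Z),\qquad Z(-X).
\]
We call the triple \emph{open} if all sides are zero-sum free, and \emph{closed} if all sides are atoms. Neither property depends on the order of the members. The members of a closed triple have a common sum.

If $T_1,\ldots,T_j$ are disjoint nontrivial subsequences of $S$, we call the sequence $\sigma(T_1)\cdot\ldots\cdot\sigma(T_j)$ a \emph{contraction} of $S$. It is \emph{proper} if $T_1\cdot\ldots\cdot T_j\ne S$. Subsequences are special cases of contractions. A contraction of an atom is zero-sum free if it is proper, and is an atom otherwise. The definitions give the following three rules.

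\begin{itemize}
\item[{\bf T1.}] A triple is open if and only if $\Sigma(X),\Sigma(Y),\Sigma(Z)$ are pairwise disjoint subsets of $G\setminus\{0\}$.
\item[{\bf T2.}] In a closed triple, subsequences of two different members have the same sum only if both are trivial or both are the entire members.
\item[{\bf T3.}] Contractions of the three members of an open triple form an open triple. Contractions of the three members of a closed triple form an open triple whenever at least two of them are proper.
\end{itemize}

The second part of the next lemma corresponds to Assertion A in the proof of \cite[Theorem 5.1]{GGY}.

\begin{lemma}\label{3.1}
Put $D=\D(G)$.
\begin{enumerate}
\item An open triple of length $\ell$ over $G$ yields $\rho_3(G)\ge\ell+1$, and a closed one yields $\rho_3(G)\ge\ell$.
\item Suppose that $D\ge4$ and $\rho_3(G)=\lfloor 3D/2\rfloor$. Then there is a triple $(X,Y,Z)$ with $|Y|=|Z|=\lfloor D/2\rfloor$ such that either
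\begin{itemize}
\item it is closed and $|X|=\lceil D/2\rceil$, or
\item it is open, $D$ is odd, and $|X|=\lfloor D/2\rfloor$.
\end{itemize}
In both cases each of $X(-Y)$ and $X(-Z)$, and hence each of $X,Y,Z$, divides an atom of length $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The product of the sides splits into $\ell$ sequences of the form $g(-g)$. This settles the closed case. In the open case, append to each side the negative of its sum. We obtain three atoms, and the three new terms form one more zero-sum factor.

\smallskip
2. Put $\rho=\lfloor3D/2\rfloor\ge D+2$ and take atoms with $U_1U_2U_3=V_1\cdot\ldots\cdot V_\rho$. Write $V_j=T_{1,j}T_{2,j}T_{3,j}$ in such a way that $U_i=\prod_jT_{i,j}$. For each $j$, at least two of the $T_{i,j}$ are nontrivial. Otherwise $V_j=U_i$ for some $i$, and cancelling gives $\rho-1\le\rho_2(G)\le D$.

Replace each nontrivial $T_{i,j}$ by its sum. The $U_i$ remain atoms, and each $V_j$ now has two or three terms, taken from different $U_i$. Let $t$ be the number of $V_j$ with three terms. Then $2\rho+t\le3D$, so either $t=0$, or $t=1$ and $D$ is odd. The remaining $V_j$ pair off opposite terms. Let $X$ consist of the terms of $U_1$ paired with terms of $U_3$, let $Y$ consist of those of $U_2$ paired with terms of $U_1$, and let $Z$ consist of those of $U_3$ paired with terms of $U_2$.

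The sides of $(X,Y,Z)$ arise from $U_1,U_2,U_3$ by deleting $t$ terms from each. Thus the triple is closed if $t=0$ and open if $t=1$. It has length $\rho-t$ and its sides have length at most $D-t$, so each member has length at least $\rho-D=\lfloor D/2\rfloor$. After permuting the members, their lengths are as stated. Finally, $X(-Y)$ and $X(-Z)$ are atoms of length $D$ or zero-sum free of length $D-1$, which gives the last assertion.
\end{proof}

\section{Lower bounds for direct sums}\label{4}

In this section we prove \cite[Theorem 4.1]{GGY}.

\begin{theorem}\label{4.1}
Let $G=C_{n_1}^{s_1}\oplus\ldots\oplus C_{n_r}^{s_r}$ with $1<n_1\mid\ldots\mid n_r$ and $s_1,\ldots,s_r\ge2$, and let $H$ be a Krull monoid with class group $G$ having a prime divisor in each class. For all $k\in\N$,
\[
\rho_{2k+1}(H)\ge(k-1)\D(G)+\D^*(G)+\Big\lfloor\frac{\D^*(G)}2\Big\rfloor .
\]
If moreover $\D(G)=\D^*(G)$, then $\rho_{2k+1}(H)=k\D(G)+\lfloor\D(G)/2\rfloor$.
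\end{theorem}

For $d\in\N$, we say that a triple with nontrivial members has \emph{weight} $d$ if it is open of length $3d/2$ or closed of length $3(d+1)/2$. By Lemma \ref{3.1}.1, a triple of weight $d$ over $G$ gives
\begin{equation}\label{weight}
\rho_3(G)\ge\lfloor3(d+1)/2\rfloor .
\end{equation}
The first lemma recasts the gluing construction of \cite[Lemma 4.5]{GGY}.

\begin{lemma}\label{4.2}
If there are triples of weight $d_1$ over $G_1$ and of weight $d_2$ over $G_2$, then there is a triple of weight $d_1+d_2$ over $G_1\oplus G_2$.
\end{lemma}

\begin{proof}
If both triples are open, so is their memberwise product.

Suppose that $(Xx,Yy,Zz)$ is closed over $G_1$, with $x,y,z\in G_1$, and that $(X',Y',Z')$ is open over $G_2$. The sides of
\[
\bigl(XX'(x-\sigma(X')),\ YY'(y-\sigma(Y')),\ ZZ'(z-\sigma(Z'))\bigr)
\]
have sum zero. If a side is a product of two zero-sum sequences, then projection to $G_1$ shows that one factor divides the corresponding side of $(X',Y',Z')$, and so is trivial. Hence this triple is closed.

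Finally, suppose that $(Xx,Yy,Zz)$ over $G_1$ and $(X'x',Y'y',Z'z')$ over $G_2$ are closed, and consider
\[
\bigl(XX'(x+x'),\ YY'y,\ ZZ'z'\bigr).
\]
A zero-sum subsequence of the first side does not use $x+x'$, by projection to $G_2$. One of the third side does not use $-x-x'$, by projection to $G_1$. Apart from these terms, each side is the product of a zero-sum free sequence over $G_1$ and one over $G_2$. Hence this triple is open.

In all three cases the length is the one required for weight $d_1+d_2$.
\end{proof}

\begin{lemma}\label{4.3}
For $n\ge2$ and $s\in\{2,3\}$, there is a triple of weight $s(n-1)$ over $C_n^s$.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_s$ be the standard basis. For $s=2$, the triple $(e_1^{n-1},e_2^{n-1},(e_1+e_2)^{n-1})$ is open. For $s=3$, read indices modulo $3$, put $f_i=e_{i+1}-e_{i+2}$, and define
\[
X_i=\begin{cases}
e_i^{n-1}f_i^{(n-1)/2}&\text{if $n$ is odd},\\
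e_i^{n-1}f_i^{n/2-1}\bigl(f_i+(\tfrac n2+1)e_i\bigr)&\text{if $n$ is even}.
\end{cases}
\]
The side $X_i(-X_{i+1})$ consists of $e_i^{n-1}(-e_{i+1})^{n-1}$ and $2\lfloor n/2\rfloor$ terms from the coset $-e_{i+2}+\la e_i,e_{i+1}\ra$. Any subsequence with fewer than $n$ terms from this coset is zero-sum free. For odd $n$, the triple $(X_1,X_2,X_3)$ is therefore open, of length $9(n-1)/2$. For even $n$, each $X_i$ has sum $\frac n2(e_1+e_2+e_3)$, so the triple is closed, of length $3(3n-2)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.1}]
Write each $s_i$ as a sum of twos and threes. Lemmas \ref{4.2} and \ref{4.3} give a triple over $G$ of weight $\sum_i s_i(n_i-1)=\D^*(G)-1$. Both assertions now follow from \eqref{weight} and Proposition \ref{2.1}.
\end{proof}

\section{The case of rank two}\label{5}

We come to our main goal, a short proof of \cite[Theorem 5.1]{GGY}.

\begin{theorem}\label{5.1}
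Let $G=C_m\oplus C_{mn}$ with $m\ge2$ and $n\ge1$, and let $H$ be a Krull monoid with class group $G$ having a prime divisor in each class. The equality
\[
\rho_3(H)=\D(G)+\Big\lfloor\frac{\D(G)}2\Big\rfloor
\]
holds if and only if $n=1$ or $m=n=2$.
\end{theorem}

Before the proof, we note that for $n=3$ the bound is missed by exactly one.

\begin{corollary}\label{5.2}
For all $m\ge2$, we have $\rho_3(C_m\oplus C_{3m})=6m-3$.
\end{corollary}

\begin{proof}
Theorem \ref{5.1} gives $\rho_3(C_m\oplus C_{3m})<6m-2$. Put $f=(0,1)$ and $g=(1,1)$. Then $uf+vg=0$ if and only if $m\mid u$, $m\mid v$, and $3m\mid u+v$. Hence the triple $(f^{2m-1},(-g)^{2m-1},(-f)^{m-1}g^{m-1})$ is open. It has length $6m-4$, and Lemma \ref{3.1}.1 applies.
\end{proof}

The proof of Theorem \ref{5.1} needs two lemmas. The first is an instance of the classical inductive method (see \cite[Section 5.7]{GHK}). Let $G=C_m\oplus C_{mn}$ and let $a$ be a positive divisor of $m$. Then
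\[
aG\cong C_{m/a}\oplus C_{mn/a},\qquad G/aG\cong C_a^2,\qquad \D(G)+1=a\bigl(\D(aG)+1\bigr).
\]
An \emph{$a$-block} is a nontrivial sequence over $G$ whose sum lies in $aG$. By Proposition \ref{2.2}, any $2a-1$ terms contain an $a$-block, and any $3a-2$ terms contain one of length at most $a$.

\begin{lemma}\label{5.3}
Let $G$ and $a$ be as above, and let $j\in\N$.
\begin{enumerate}
\item A sequence of length at least $ja+a-1$ contains $j$ disjoint $a$-blocks of total length at most $ja+a-1$. An $a$-block of length at least $ja$ is a product of $j$ $a$-blocks.
\item Let $U$ be an atom of length $\D(G)$. Every $a$-block dividing $U$ has length at least $a$. If $T_1,\ldots,T_j$ are disjoint $a$-blocks in $U$ of total length at most $ja+a-1$, then $\sigma(T_1)\cdot\ldots\cdot\sigma(T_j)$ divides an atom over $aG$ of length $\D(aG)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. From $ja+a-1$ terms we can successively remove $j-1$ blocks of length at most $a$. At least $2a-1$ terms are left, and they contain one more block. For the second assertion, set one term aside and take $j-1$ disjoint blocks among the others. The unused terms, including the one set aside, form the last block.

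\smallskip
2. Put $d=\D(aG)$, write $U=T_1\cdot\ldots\cdot T_jR$, and let $r=\lfloor|R|/a\rfloor$. Since $|U|=(d+1)a-1$, we have $j+r\ge d$, with strict inequality if the $T_i$ have total length less than $ja$. As $\sigma(R)\in aG$, part 1. shows that $R$ is a (possibly empty) product of at least $r$ blocks. The sums of these blocks and of the $T_i$ form an atom over $aG$, whose length lies in $[j+r,d]$. So this length is $d$, and the $T_i$ have total length at least $ja$. For $j=1$, this excludes blocks of length less than $a$.
\end{proof}

\begin{lemma}\label{5.4}
Let $q$ be a prime power, $K\cong C_q\oplus C_{2q}$, and $qK=\{0,h\}$. Let $(X,Y,Z)$ be an open triple over $K$ with $h\notin\Sigma(X)\cup\Sigma(Y)\cup\Sigma(Z)$. Then $|XYZ|\le4q-4$. If equality holds, then for all $u,v,w\in K$ two of the sets
\[
u+\Sigma_0(X),\qquad v+\Sigma_0(Y),\qquad w+\Sigma_0(Z)
\]
have a common element.
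\end{lemma}

\begin{proof}
Define a homomorphism
\[
\psi\colon K^3\to(K/qK)^2\cong C_q^4,\qquad\psi(x,y,z)=(x-z+qK,\ y-z+qK).
\]
If $\psi(x,y,z)=0$, then $x,y,z$ lie in one coset of $\{0,h\}$, so two of them are equal. Let $W$ be the sequence of length $|XYZ|$ with terms $\psi(x,0,0)$, $\psi(0,y,0)$, $\psi(0,0,z)$, where $x,y,z$ run through the terms of $X,Y,Z$, respectively.

A nontrivial zero-sum subsequence of $W$ would give $X'\mid X$, $Y'\mid Y$, $Z'\mid Z$, not all trivial, with $\psi(\sigma(X'),\sigma(Y'),\sigma(Z'))=0$. Two of these have equal sums, so both are trivial by {\bf T1}. The third is then nontrivial with sum $0$ or $h$, which is excluded. Thus $W$ is zero-sum free, and $|W|\le\D(C_q^4)-1=4q-4$.

If equality holds, then appending the term $\psi(u,v,w)$ to $W$ creates a nontrivial zero-sum subsequence, which must use the new term. Hence $\psi(u+\sigma(X'),v+\sigma(Y'),w+\sigma(Z'))=0$ for some $X'\mid X$, $Y'\mid Y$, $Z'\mid Z$, and two of the three entries are equal.
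\end{proof}

\begin{proof}[Proof of Theorem \ref{5.1}]
Put $D=\D(G)=m(n+1)-1$. Proposition \ref{2.1} gives $\rho_3(H)=\rho_3(G)\le\lfloor3D/2\rfloor$. For $n=1$, equality follows from Lemma \ref{4.3} and \eqref{weight}. For $m=n=2$, let $G=\la e\ra\oplus\la g\ra$ with $\ord(e)=2$ and $\ord(g)=4$. The members of
\[
\bigl(g^3,\ e(e+3g),\ (e+g)(e+2g)\bigr)
\]
all have sum $3g$, and the sums of their nontrivial proper subsequences form three disjoint subsets of $G\setminus\{0,3g\}$. So this triple is closed, and $\rho_3(G)\ge7=\lfloor3D/2\rfloor$.

Now let $n\ge2$ and $(m,n)\ne(2,2)$, so that $D\ge7$. Suppose that $\rho_3(G)=\lfloor3D/2\rfloor$, and take $(X,Y,Z)$ as in Lemma \ref{3.1}.2. Then Lemma \ref{5.3}.2 applies to blocks in any of $X$, $Y$, $Z$, $X(-Y)$, and $X(-Z)$. If $n=2$, we write $mG=\{0,h\}$, and that lemma with $a=m$ shows:
\begin{equation}\label{long}
\text{a subsequence of $X$, $Y$, or $Z$ with sum $h$ has at least $m$ terms.}
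\end{equation}
We reach a contradiction in each of three cases.

\medskip
\noindent CASE 1: \ $n\ge4$.

Each member has length at least $\lfloor(5m-1)/2\rfloor\ge2m$. Choose $m$-blocks $T_X\mid X$, $T_Y\mid Y$, $T_Z\mid Z$ of length at most $2m-1$. They are proper subsequences, so their sums are distinct by {\bf T1} or {\bf T2}. By Lemma \ref{5.3}.2 and Proposition \ref{2.2}.3, each of these sums generates $mG\cong C_n$. As $C_4$ has only two generators, we get $n\ge5$.

Now $|X|\ge3m-1$, so we may choose $T_X$ with $|T_X|\le m$. Then $T_X$ and $-T_Y$ are disjoint blocks in $X(-Y)$ of total length at most $3m-1$, and the same two results give $\sigma(T_X)=-\sigma(T_Y)$. Likewise $\sigma(T_X)=-\sigma(T_Z)$. This contradicts $\sigma(T_Y)\ne\sigma(T_Z)$.

\medskip
\noindent CASE 2: \ $n=3$, or $n=2$ and $m\ge4$ is even.

Put $(a,j)=(m,1)$ if $n=3$, and $(a,j)=(m/2,2)$ if $n=2$. Then $a\ge2$ and $|Y|=|Z|=ja+a-1$, and $K=aG$ is isomorphic to $C_3$ or to $C_2\oplus C_4$, respectively. In this case, a block means an $a$-block.

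No open triple over $K$ has three members of length $j$. For $C_3$ this is clear from {\bf T1}. For $C_2\oplus C_4$, a zero-sum free sequence of length two has three subsums unless it equals $g^2$ with $2g=h$. At most one member is of the latter kind, so {\bf T1} would require $3+3+2$ nonzero elements, and there are only seven.

By Lemma \ref{5.3}.1, each of $X,Y,Z$ contains $j$ disjoint blocks of total length at most $ja+a-1$. The resulting contractions cannot form an open triple, so {\bf T3} shows that $(X,Y,Z)$ is closed. Hence $|X|=(j+1)a$, and the contraction of $X$ is proper. Using {\bf T3} again, we see:
\begin{equation}\label{tight}
\text{no proper subsequence of $Y$ or of $Z$ contains $j$ disjoint blocks.}
\end{equation}
In particular, $Y$ is a product of $j$ blocks, so $\sigma(X)=\sigma(Y)\in K$. By Lemma \ref{5.3}, we can write $X=T_0\cdot\ldots\cdot T_j$ with blocks $T_i$, each of length exactly $a$. Put $x_i=\sigma(T_i)$, and let $x$ be a term of $T_0$. Blocks in $X$ have length at least $a\ge2$, so $x\notin K$.

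We now count subsums in the coset $x+K$. Let $T_Y\mid Y$ be trivial if $j=1$, and a block of length at most $a$ if $j=2$. Delete $T_Y$ and one further term from $Y$. The remaining sequence $Y_0$ has length at least $2a-2$, and it contains no block by \eqref{tight}. Since $Y_0(-x)$ does contain a block, there is some $y\in\Sigma(Y_0)\cap(x+K)$. Define $T_Z$ and $z$ in the same way, and put $y_1=\sigma(T_Y)$ and $z_1=\sigma(T_Z)$. The sets
\begin{equation}\label{sets}
x+\Sigma_0(x_1\cdot\ldots\cdot x_j),\qquad y+\{0,y_1\},\qquad z+\{0,z_1\}
\end{equation}
lie in $x+K$ and consist of subsums of $X$, $Y$, and $Z$, respectively. As $\sigma(X)\notin x+K$, they are pairwise disjoint by {\bf T2}. If $j=1$, we have found $2+1+1$ elements in a coset of size three, a contradiction.

Let $j=2$. Then $(x_1x_2,y_1,z_1)$ is an open triple of length four over $K$. Since the sets \eqref{sets} are disjoint, Lemma \ref{5.4} with $q=2$ and $(u,v,w)=(0,y-x,z-x)$ shows that $h$ is a subsum of one of its members. By \eqref{long}, none of $x_1,x_2,y_1,z_1$ equals $h$, so $x_1+x_2=h$. The numbering of $T_0,T_1,T_2$ was arbitrary, so any two of $x_0,x_1,x_2$ have sum $h$. Thus $x_0=x_1=x_2=g$ for some $g$ with $2g=h$.

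The subgroup $\la g\ra$ has index two in $K$ and lies in $\Sigma_0(X)$, so $y_1,z_1\notin\la g\ra$ by {\bf T2}. The sets \eqref{sets} therefore contain $3$, $1$, and $1$ elements of $x+\la g\ra$. But this coset has only four elements.

\medskip
\noindent CASE 3: \ $n=2$ and $m$ is odd.

Here $D$ is even, so the triple is closed and all members have length $(3m-1)/2$. If $m$ is a prime power, let $q=m$. Otherwise let $q\ge5$ be a prime divisor of $m$. Put
\[
a=m/q,\qquad K=aG\cong C_q\oplus C_{2q},\qquad k=3(q-1)/2 .
\]
Then $qK=\{0,h\}$ and $ka+a-1=(3m-a-2)/2<(3m-1)/2$. By Lemma \ref{5.3}, the members have proper contractions $X^*,Y^*,Z^*$ over $K$ of length $k$, each dividing an atom over $K$ of length $\D(K)$. By {\bf T3} they form an open triple, of length $3k>4q-4$. By Lemma \ref{5.4} and symmetry, we may assume that $h\in\Sigma(X^*)$. Then {\bf T2} gives $h\notin\Sigma(Y)\cup\Sigma(Z)$.

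Suppose that $q=m$. Take $X'\mid X$ of length $m-1$, and let $Z'$ be $Z$ with one term deleted. The triple $(X',Y,Z')$ is open of length $4m-3$, and $h\notin\Sigma(X')$ by \eqref{long}. This contradicts Lemma \ref{5.4}.

Thus $q\ge5$ is prime, and $k>q$. For each $T\mid X^*$ of length $q$, the open triple $(T,Y^*,Z^*)$ has length $4q-3$, so $h\in\Sigma(T)$ by Lemma \ref{5.4}. Lemma \ref{5.3}.2, applied to $q$-blocks over $K$, forces $\sigma(T)=h$. Since $k>q$, exchanging single terms shows that $X^*=g^k$ for some $g$ with $qg=h$. As $g^k$ is zero-sum free, $\ord(g)=2q$, and so $K=\la g\ra\oplus\la e\ra$ with $\ord(e)=q$.

We count the subsums of $Y^*$ in $\la g\ra$ by a standard polynomial argument (compare \cite{AF}). Write $Y^*=\prod_{i=1}^k(b_ig+c_ie)$ with integers $b_i,c_i$, and let $A=\{u\in[1,2q-1]\mid ug\in\Sigma(Y^*)\}$. Since $0,h\notin\Sigma(Y^*)$, the polynomial
\[
f=\Bigl(1-\Bigl(\sum_{i=1}^kc_it_i\Bigr)^{q-1}\Bigr)\prod_{u\in A}\Bigl(\sum_{i=1}^kb_it_i-u\Bigr)\in\mathbb F_q[t_1,\ldots,t_k]
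\]
is nonzero at the origin and vanishes at all other points of $\{0,1\}^k$. Hence $\sum_{t\in\{0,1\}^k}(-1)^{t_1+\ldots+t_k}f(t)\ne0$. A monomial which omits a variable contributes zero to this sum. Therefore $k\le\deg f\le q-1+|A|$, that is, $|A|\ge(q-1)/2$.

The same holds for $Z^*$. So $\la g\ra\setminus\{0\}$ contains the $k$ subsums of $X^*$ and at least $(q-1)/2$ subsums of each of $Y^*$ and $Z^*$. By {\bf T1} we get $k+q-1\le2q-1$, which contradicts $k>q$.
\end{proof}

\end{document}
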